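\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, latexsym, amsthm, amssymb}
\newtheorem{theor}{Theorem}[section]
\newtheorem{sledst}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\TP{\mathbb{T}P}

\begin{document}

\begin{center}
{\Large \textbf{Degree and genus of non-singular tropical curves.}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.}\label{intro}

Let $C$ be a curve of degree $d$ in an $n$-dimensional projective
space, $n\geqslant 2$. If $C$ is a complex algebraic curve, then
its genus is at most
$$g_d=\frac{(d-1)(d-2)}{2}$$
for every $n$. Bertrand, Brugall\'e and L\'opez de Medrano
\cite{bbl} discovered that a tropical curve of degree $d$ can have
genus $(n-1)g_d$. Their examples are singular for $n\geqslant 3$.
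They asked whether the Betti and Hodge numbers of
\textit{non-singular} tropical varieties of a given dimension and
degree are bounded independently of the codimension. We shall show
that they are not: the genus $(n-1)g_d$ is attained by
non-singular curves. We shall also prove that this value is
maximal for $d=3$, and asymptotically maximal as $d\to\infty$,
uniformly in $n$.

The curves are constructed in this section (Theorem \ref{thmain}).
In Section \ref{sectionupper}, we bound the genus of an arbitrary
tropical curve by means of an intersection number, whose local
terms are estimated by areas of Newton polygons (Theorem
\ref{thupper}). Section \ref{sectioncubic} gives the exact answer
for conics and cubics (Theorem \ref{thcubic}). In Section
\ref{sectionother}, we pass to varieties of higher dimension
(Theorem \ref{thhigher}) and state what remains open.

\noindent\textbf{Tropical curves.} We identify $\R^n$ with
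$\R^{n+1}/\R(1,\ldots,1)$, and denote the homogeneous coordinates
by $x_0,\ldots,x_n$. The images $e_0,\ldots,e_n$ of the basis
vectors generate the lattice $\Z^n$, and their sum is zero.

\begin{defin}
A \textit{tropical curve} in $\R^n$ is a finite purely
one-dimensional polyhedral complex, whose edges have rational
directions and positive integer weights, and which is balanced in
the following sense. The \textit{vector} of an oriented edge is
its primitive direction vector times its weight. The vectors of
the edges going out of any vertex must sum to zero.
\end{defin}

We erase all vertices of valence two. Unbounded edges, oriented
towards infinity, are called \textit{ends}. The \textit{genus} of
a curve is its first Betti number. Its \textit{degree} is
$$d=\sum_{u}\bigl(\max_i u_i-u_j\bigr),\eqno(*)$$
where $u$ runs over the vectors of the ends. These vectors sum to
zero, so $d$ does not depend on $j$. An end is \textit{standard}
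if its direction is one of $-e_0,\ldots,-e_n$. If all ends are
standard, then their total weight in each of these directions
equals $d$.

\begin{defin}
A tropical curve is \textit{non-singular} if all its weights are
equal to 1 and, at every vertex of valence $r$, any $r-1$ of the
outgoing vectors can be completed to a basis of $\Z^n$.
\end{defin}

If a non-singular curve has standard ends, then its closure in the
tropical projective space $\TP^n$ is a compact non-singular curve,
transversal to the boundary (see \cite{bims}). Let $G(n,d)$ be the
maximal genus of a tropical curve of degree $d$ in $\R^n$, and let
$G^{ns}(n,d)$ be the maximum over connected non-singular curves
with standard ends.

\noindent\textbf{Earlier results.} The closest results are the
following.

\noindent\textsc{1) Plane curves.} A tropical curve in $\R^2$ is
dual to a subdivision of its Newton polygon. Its genus is at most
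the number of interior lattice points of the polygon, so
$G(2,d)=g_d$ (see \cite{mik}).

\noindent\textsc{2) Upper bounds.} Yu \cite{yu} proved that a
curve of degree $d$ in $\R^n$ has at most $2(n-1)^2d^2$ vertices,
and conjectured a bound of Castelnuovo type. For curves with $4d$
ends that lie in a tropical plane in $\R^3$, the genus is at most
$2g_d$ (see \cite{bbl}).

\noindent\textsc{3) Lower bounds.} The inequality
$G(n,d)\geqslant(n-1)g_d$ is proved in \cite{bbl}. It disproves
Yu's conjecture. The same paper poses the problem of finding
$G(n,d)$.

\noindent\textsc{4) Non-singular curves.} As observed in
\cite{bbl}, Shaw's adjunction formula restores the classical bound
$g_d$ for curves that are locally of degree 1 in a tropical plane
in $\R^3$. The question stated above is raised in the same remark.

\noindent\textbf{Non-singular curves of large genus.} As in the
genus 2 cubic of \cite{bbl}, we join curves that lie in different
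affine planes. In that example they are joined by an edge of
weight 3, which makes the curve singular. We join them by two
edges of weight 1 that meet at a trivalent vertex.

\begin{theor}\label{thmain}
For all $n\geqslant 2$ and $d\geqslant 3$, there exists a
connected trivalent non-singular tropical curve in $\R^n$ with
standard ends, of degree $d$ and genus $(n-1)g_d$.
\end{theor}

In particular, there are non-singular tropical cubics of every
positive genus. Together with Theorems \ref{thupper} and
\ref{thcubic}, this gives the following estimates.

\begin{sledst}\label{cmain}
Let $n\geqslant 2$ and $d\geqslant 3$.\newline
1) We have
$$(n-1)g_d\leqslant G^{ns}(n,d)\leqslant G(n,d)\leqslant
(n-1)g_d+(n-2)(d-1).$$
The ratio of the last term to the first one is less than
$d/(d-2)$.\newline
2) $G^{ns}(n,3)=G(n,3)=n-1$.
\end{sledst}

\textsc{Proof of Theorem \ref{thmain}.} 1) \textit{The pieces.}
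For $j=1,\ldots,n-1$, let $\Delta_j$ be the triangle with vertices
$(l_j,0)$, $(r_j,0)$ and $(0,d)$, where
$$l_1=0,\quad l_j=1\ \mbox{ for }j>1,\qquad
r_{n-1}=d,\quad r_j=d-1\ \mbox{ for }j<n-1.$$
The triangle with vertices $(1,0)$, $(d-1,0)$, $(0,d)$ has area
$d(d-2)/2$ and $d$ lattice points on the boundary. By Pick's
formula, it has $g_d$ interior lattice points. So does the
triangle with vertices $(0,0)$, $(d,0)$, $(0,d)$. Since $\Delta_j$
lies between these two, it also has $g_d$ interior lattice points.

Lift the lattice points of $\Delta_j$ by a small generic
perturbation of a strictly convex function. This defines a regular
triangulation in which every lattice point is a vertex. The dual
plane curve $\Gamma_j$ is connected, trivalent and non-singular,
and its genus is $g_d$. The vectors of its ends are primitive
exterior normals to the sides of $\Delta_j$. Thus it has

- $r_j-l_j$ \textit{lower} ends with the vector $(0,-1)$;

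- one \textit{left} end with the vector $(-d,-1)$ if $j>1$, and
$d$ left ends with the vector $(-1,0)$ if $j=1$;

- one \textit{right} end with the vector $(d,d-1)$ if $j<n-1$, and
$d$ right ends with the vector $(1,1)$ if $j=n-1$.

Put $a_j=e_0+\ldots+e_{j-1}$, and map $\R^2$ linearly to $\R^n$ by
$(1,0)\mapsto a_j$, $(0,1)\mapsto e_j$. This map has the integer
left inverse $(x_0-x_n,\,x_j-x_n)$, so the image $C_j$ of
$\Gamma_j$ is non-singular. The vectors of the lower, left and
right ends of $C_j$ are
$$-e_j,\qquad -da_j-e_j,\qquad da_{j+1}-e_j$$
respectively. The exceptions are the left ends of $C_1$, whose
vector is $-e_0$, and the right ends of $C_{n-1}$, whose vector is
$a_n=-e_n$.

2) \textit{The gluing.} The function $t=x_0-x_n$ is constant on
each lower end, decreases along the left ends, and increases along
the right ends. Choose
$$-\infty=t_0<t_1<\ldots<t_{n-2}<t_{n-1}=+\infty$$
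with large gaps, and translate each $C_j$ so that its vertices lie
in the open slab $t_{j-1}<t<t_j$. For $1\leqslant j\leqslant n-2$,
each of the curves $C_j$ and $C_{j+1}$ meets the hyperplane
$t=t_j$ in one point. Translating $C_2,\ldots,C_{n-1}$ in turn,
parallel to these hyperplanes, we make the two points coincide.
Denote the common point by $p_j$.

Keep only the part of $C_j$ where $t_{j-1}\leqslant t\leqslant
t_j$. At every $p_j$, attach the segment from $p_j$ to
$q_j=p_j-e_j-e_{j+1}$, and two rays from $q_j$ in the directions
$-e_j$ and $-e_{j+1}$. Give these three edges weight 1. They lie
in the hyperplane $t=t_j$. Hence the parts of the resulting
complex $C$ meet only at the points $p_j$, and each $p_j$
separates $C$. Therefore $C$ is connected, and its first Betti
number is $(n-1)g_d$.

3) \textit{The new vertices.} The outgoing vectors at $p_j$ are
$$e_j-da_{j+1},\qquad e_{j+1}+da_{j+1},\qquad -e_j-e_{j+1},$$
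and those at $q_j$ are $-e_j$, $-e_{j+1}$ and $e_j+e_{j+1}$. Both
triples sum to zero. The integer linear map
$(x_j-x_0,\,x_{j+1}-x_n)$ vanishes at $a_{j+1}$. It sends the
first two vectors of each triple to a basis of $\Z^2$. Thus these
two vectors are part of a basis of $\Z^n$, and $C$ is a
non-singular tropical curve.

4) \textit{The degree.} All ends of $C$ are standard and have
weight 1. Exactly $d$ of them have the direction $-e_0$, so the
degree of $C$ is $d$. $\Box$

\section{An upper bound for the genus.}\label{sectionupper}

This section deals with arbitrary tropical curves.

\begin{theor}\label{thupper}
A tropical curve of degree $d$ in $\R^n$ has at most $(n-1)d^2$
vertices, and its genus is at most
$$\frac{(d-1)\bigl((n-1)d-2\bigr)}{2}=(n-1)g_d+(n-2)(d-1).$$
\end{theor}

For $n=2$, this follows by computing the self-intersection of the
curve. We replace the self-intersection by a number $N(C)$ that
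makes sense for every $n$. We compute it in Lemma \ref{lglobal},
and estimate the contribution of a vertex in Lemma \ref{llocal}.
The proof of the theorem is given at the end of the section.

\noindent\textbf{Special pairs.} Let $\Lambda\subset\R^n$ be the
set of points whose maximal homogeneous coordinate is attained at
least three times. With all weights equal to 1, this is the
standard tropical linear space of codimension 2.

\begin{defin}
Let $C$ be a tropical curve, and let $\varepsilon\in\R^n$. A pair
$(p,q)\in C\times C$ is called $\varepsilon$-\textit{special} if
$p-q+\varepsilon\in\Lambda$.
\end{defin}

The special pairs correspond to the points of the fiber over
$\varepsilon$ of the map
$$\sigma:\Lambda\times C\times C\to\R^n,\qquad
(z,p,q)\mapsto z-p+q.$$
The source of $\sigma$ has dimension $n$. Hence the following
holds for \textit{generic} $\varepsilon$, that is, outside a
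finite union of affine hyperplanes. There are finitely many
special pairs. For each of them, $p$ and $q$ are interior points
of edges, with some vectors $u$ and $v$. The maximal coordinate of
$p-q+\varepsilon$ is attained at exactly three indices $i,j,k$,
and the integer
$$\bigl|(u_j-u_i)(v_k-v_i)-(u_k-u_i)(v_j-v_i)\bigr|$$
is positive. We call it the \textit{multiplicity} of the pair. It
is divisible by the weight of each of the two edges.

Let $N(C)$ be the sum of the multiplicities of all special pairs.
This is the weight at $\varepsilon$ of the push-forward
$\sigma_*(\Lambda\times C\times C)$. The push-forward of a
tropical cycle is balanced (see \cite{ar}), and a balanced
$n$-dimensional cycle in $\R^n$ has constant weight. Thus $N(C)$
does not depend on the generic point $\varepsilon$.

The set $C-\Lambda$ is the support of Fink's tropical Chow
hypersurface of $C$ (see \cite{fink}), and $N(C)$ can be regarded
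as the intersection number of $C$ with this hypersurface. We shall
only use the description by special pairs.

\begin{lemma}\label{lglobal}
If $C$ has degree $d$ and standard ends, then $N(C)=(n-1)d^2$.
\end{lemma}

\textsc{Proof.} Choose a generic $\varepsilon$ with
$\varepsilon_0>\varepsilon_1>\ldots>\varepsilon_n$ and with very
large gaps between consecutive coordinates. Every point of $C$ has
the form $b-se_i$, where $b$ lies in a fixed bounded set and
$s\geqslant 0$. Hence, up to a bounded error, $p-q+\varepsilon$ is
obtained from $\varepsilon$ by lowering one coordinate $i$ and
raising one coordinate $j$.

Two unchanged coordinates cannot become equal. So, for a special
pair, we have $i\ne j$, and the maximum is attained at $i$, $j$
and the smallest index $k\notin\{i,j\}$. This requires $i<k<j$,
which means that $i=0$, $k=1$ and $j\geqslant 2$. Thus $p$ lies on
an end in the direction $-e_0$, and $q$ lies on an end in one of
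the directions $-e_2,\ldots,-e_n$.

Conversely, any two such ends carry exactly one special pair, and
its multiplicity is the product of their weights. The sum of these
products is $d\cdot(n-1)d$. $\Box$

\noindent\textbf{The contribution of a vertex.} The \textit{star}
of a vertex is the tropical curve that consists of rays from the
origin, with the same vectors as the edges going out of this
vertex.

\begin{lemma}\label{llocal}
Let $S$ be the star of a vertex, and let $w$ be the sum of the
weights of its rays. Then $N(S)\geqslant w-2$.
\end{lemma}

\textsc{Proof.} Since $S$ has at least three rays, it is not
contained in a line. After renumbering the coordinates, we may
assume that its image under $\pi=(x_1-x_0,\,x_2-x_0)$ spans
$\R^2$. Write $w=w'+w''$, where $w''$ is the total weight of the
rays contracted by $\pi$.

The images of the vectors of the other rays define a plane
tropical curve $S'$. Its Newton polygon $P$ is two-dimensional,
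and the lattice perimeter of $P$ is at least $w'$. Choose generic
$\varepsilon_0,\varepsilon_1,\varepsilon_2$. Then choose
$\varepsilon_3,\ldots,\varepsilon_n$ generic and sufficiently
negative. We exhibit special pairs of two kinds.

1) Consider the pairs $(p,q)\in S\times S$ with
$\pi(p-q+\varepsilon)=0$. By genericity, $p$ and $q$ lie on
non-contracted rays with non-parallel images. So there are
finitely many such pairs, and they do not depend on
$\varepsilon_3,\ldots,\varepsilon_n$. Therefore they are all
special, with the maximum attained at the indices $0,1,2$. Their
total multiplicity is the intersection number of $S'$ with a
generic translate of itself. By the tropical Bernstein formula
(see \cite{ms}), this number is twice the area of $P$. By Pick's
formula, it is at least $w'-2$.

2) Consider a contracted ray, and write its vector $h$ so that
$h_0=h_1=h_2=0$. Suppose that $h$ has a positive coordinate. Every
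non-empty tropical plane curve meets the standard tropical line.
Applying this to $\pi(\varepsilon)-S'$, we find $q\in S$ such that
the maximum of the first three coordinates of $\varepsilon-q$ is
attained at least twice. The point $q$ lies on a non-contracted
ray, because $\varepsilon_0,\varepsilon_1,\varepsilon_2$ are
distinct. It can be chosen before
$\varepsilon_3,\ldots,\varepsilon_n$, so we may assume that the
other coordinates of $\varepsilon-q$ are less than this maximum.

As $s$ grows from 0, the first three coordinates of
$sh-q+\varepsilon$ stay fixed, and some other coordinate tends to
$+\infty$. At the first moment when one of the other coordinates
reaches the maximum, the pair $(sh,q)$ is special.

If $h$ has no positive coordinates, then it has a negative one.
The same argument, applied to $\pi(\varepsilon)+S'$, gives a
special pair $(p,sh)$ with $p$ on a non-contracted ray. In both
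cases the multiplicity is at least the weight of the contracted
ray.

The pairs found in Part 2 for different rays are distinct, and
they differ from the pairs of Part 1. Hence $N(S)\geqslant
w'-2+w''$. $\Box$

\noindent\textbf{Proof of Theorem \ref{thupper}.} Both bounds are
superadditive in $d$. For the second one, the value at $a+b$
exceeds the sum of the values at $a$ and $b$ by $(n-1)ab-1$. So we
may assume that the curve $C$ is connected.

We may also assume that its ends are standard, by Yu's saturation
trick \cite{yu}. Cut each end at an interior point. If $u$ is its
vector, replace the unbounded part by the rays from this point
with the vectors $-(\max_i u_i-u_j)e_j$, $j=0,\ldots,n$, omitting
the zero ones. These vectors sum to $u$. After subdividing at
crossings and adding the weights of overlapping edges, we obtain a
connected tropical curve with standard ends. By $(*)$, it has the
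same degree. It contains the truncated curve $C$ as a subgraph, so
neither the genus nor the number of vertices has decreased.

For a vertex $v$ of $C$, let $S_v$ be its star, and let $w_v$ be
the total weight of $S_v$. If $\varepsilon$ is small, then the
special pairs of $S_v$ are close to the origin. They give special
pairs of $C$ near $(v,v)$, with the same multiplicities. By Lemmas
\ref{lglobal} and \ref{llocal},
$$\sum_v(w_v-2)\leqslant\sum_v N(S_v)\leqslant N(C)=(n-1)d^2.$$
Since $w_v\geqslant 3$, the number $V$ of vertices is at most
$(n-1)d^2$.

Let $E$ be the number of bounded edges. The total weight of the
ends is $(n+1)d$, so $\sum_v w_v\geqslant 2E+(n+1)d$. Therefore
the genus $E-V+1$ is at most
$$\frac{(n-1)d^2-(n+1)d+2}{2}
=\frac{(d-1)\bigl((n-1)d-2\bigr)}{2}.\qquad\Box$$

\section{The exact answer for conics and cubics.}\label{sectioncubic}

In degree at most 3, every cycle of a curve can be detected by its
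projections to coordinate planes (Lemma \ref{ldetect}). This
allows us to remove the term $(n-2)(d-1)$ from Theorem
\ref{thupper}.

\begin{theor}\label{thcubic}
1) A tropical curve of degree at most 2 has genus 0.\newline
2) A tropical curve of degree at most 3 in $\R^n$ has genus at
most $n-1$.
\end{theor}

\noindent\textbf{Projections of cycles.} We regard an element
$\gamma\in H_1(C;\R)$ as a linear combination of oriented bounded
edges with zero boundary. The \textit{edges of} $\gamma$ are those
that have non-zero coefficients.

Apart from isolated points, the image of $C$ under a projection
that forgets some homogeneous coordinates is a tropical curve. By
$(*)$, its degree is at most that of $C$. For distinct $i,j,k$,
let $\pi_{ijk}$ be the projection to the plane with homogeneous
coordinates $x_i,x_j,x_k$.

\begin{lemma}\label{ldetect}
Let $C$ have degree at most 3, let $\gamma\in H_1(C;\R)$, and let
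$i\ne j$. Suppose that the image of $\gamma$ in
$H_1(\pi_{ijk}(C);\R)$ is zero for every $k\notin\{i,j\}$. Then
$x_i-x_j$ is constant on each edge of $\gamma$.
\end{lemma}

\textsc{Proof.} Suppose the contrary, and choose a generic $c$
such that the hyperplane $x_i-x_j=c$ meets an edge of $\gamma$.
Orient the edges of $C$ that cross this hyperplane so that
$x_i-x_j$ increases. By balancing, the sum of the positive
integers $u_i-u_j$ over their vectors does not depend on $c$.
Letting $c\to+\infty$ and using $(*)$, we see that this sum is at
most 3. Hence the hyperplane meets the edges of $\gamma$ in at
most three points.

The coefficients of $\gamma$ at these points sum to zero, so there
are two or three of them. Some function $x_k-x_j$ with
$k\notin\{i,j\}$ is not constant on this set. A non-constant
function on two or three points takes one of its values exactly
once. At the projection of the corresponding point, the image of
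$\gamma$ under $\pi_{ijk}$ has a non-zero coefficient. This
contradicts the assumption. $\Box$

\noindent\textbf{Proof of Theorem \ref{thcubic}.} Plane curves of
degree at most 2 have no cycles, so Part 1 follows from Lemma
\ref{ldetect}, applied to all pairs $i,j$.

We prove Part 2 by induction on $n$. It is known for $n=2$. Let
$n\geqslant 3$, let $C'$ be the image of $C$ under the projection
that forgets $x_n$, and let $K$ be the kernel of $H_1(C;\R)\to
H_1(C';\R)$. It is enough to prove that $\dim K\leqslant 1$.

Define linear functions $\psi_0=0,\psi_1,\ldots,\psi_{n-1}$ on $K$
by
$$\psi_i(\gamma)=\int_\gamma(x_n-x_0)\,d(x_i-x_0).$$
We claim that, for $\gamma\in K$ and distinct $i,j<n$,
$$\psi_i(\gamma)=\psi_j(\gamma)\ \Longrightarrow\
x_i-x_j\mbox{ is constant on each edge of }\gamma.\eqno(**)$$
Indeed, a form that does not involve $x_n$ has zero integral over
$\gamma$. Therefore
$$\psi_i(\gamma)-\psi_j(\gamma)=\int_\gamma(x_n-x_j)\,d(x_i-x_j).$$
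This is the signed area enclosed by the image of $\gamma$ in
$\pi_{ijn}(C)$. This plane curve has genus at most 1, so the image
of $\gamma$ is either zero or a non-zero multiple of a simple
closed polygon. Thus the image is zero if the area is zero. For
$k<n$, the image of $\gamma$ in $\pi_{ijk}(C)$ is zero because
$\gamma\in K$. Now $(**)$ follows from Lemma \ref{ldetect}.

If all $\psi_i$ vanish at $\gamma$, then all edges of $\gamma$ are
parallel to $e_n$ by $(**)$, and so $\gamma=0$. Hence the
functions $\psi_i$ span the dual space of $K$. Suppose that $\dim
K\geqslant 2$. Then two of them, say $\psi_1$ and $\psi_2$, are
linearly independent. Choose $\gamma_1,\gamma_2\in K$ such that
$\psi_a(\gamma_b)=\delta_{ab}$ for $a,b\in\{1,2\}$. By $(**)$,

- $x_2-x_0$ is constant on each edge of $\gamma_1$;

- $x_1-x_0$ is constant on each edge of $\gamma_2$;

- $x_1-x_2$ is constant on each edge of $\gamma_1+\gamma_2$.

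Since $\psi_1(\gamma_1)\ne 0$, the function $x_1-x_0$ is not
constant on some edge of $\gamma_1$. By the second statement, this
is not an edge of $\gamma_2$. So it is an edge of
$\gamma_1+\gamma_2$. The first and the third statements now imply
that $x_1-x_0$ is constant on it, which is a contradiction. $\Box$

\section{Other versions of the question.}\label{sectionother}

\noindent\textbf{Varieties of higher dimension.} A tropical
subvariety of $\TP^N$ is \textit{non-singular} if its weights are
equal to 1 and it is locally isomorphic, by integer affine maps,
to an open subset of the product of a matroid fan and a power of
$[-\infty,+\infty)$. We denote its tropical Hodge numbers over
$\R$ by $h_{p,q}$. The numbers $h_{0,q}$ are its Betti numbers
(see \cite{bims}).

\begin{theor}\label{thhigher}
For all $m\geqslant 1$ and $g\geqslant 1$, there exists a
connected non-singular projective tropical variety of dimension
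$m$ and degree $m!\,3^m$, such that
$$\sum_{p,q}h_{p,q}\,y^pz^q=(1+gy+gz+yz)^m.$$
In particular, none of the numbers $h_{p,q}$, $0\leqslant
p,q\leqslant m$, other than $h_{0,0}$ and $h_{m,m}$, is bounded in
terms of the dimension and the degree.
\end{theor}

\textsc{Proof.} Let $\overline C\subset\TP^{g+1}$ be the closure
of the cubic of genus $g$ from Theorem \ref{thmain}. A product of
matroid fans is isomorphic to a matroid fan, so $\overline
C^{\,m}$ is non-singular. Let $X$ be its image under the Segre map
$$w_{i_1\ldots i_m}=x^{(1)}_{i_1}+\ldots+x^{(m)}_{i_m}.$$
In the chart where $w_{i_1\ldots i_m}$ is finite, the functions
$x^{(a)}_j-x^{(a)}_{i_a}$ occur among the affine coordinates.
Hence the Segre map is an isomorphism onto its image and preserves
the weights, and $X$ is non-singular.

The tropical linear form $\max w_{i_1\ldots i_m}$ pulls back to
$\sum_a\max_i x^{(a)}_i$. The $a$-th summand cuts out a divisor
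$H_a$ on $\overline C^{\,m}$, which is the pull-back of a divisor
of degree 3 on the $a$-th factor. By the projection formula
\cite{ar}, the degree of $X$ is $(H_1+\ldots+H_m)^m=m!\,3^m$.

A connected compact non-singular curve of genus $g$ has
$h_{0,0}=h_{1,1}=1$ and $h_{1,0}=h_{0,1}=g$ (see \cite{bims}). The
K\"unneth formula for tropical homology \cite{gs} now gives the
Hodge numbers of $X$. Finally, if $p\ne q$ or $0<p=q<m$, then the
coefficient of $y^pz^q$ is a non-constant polynomial in $g$ with
non-negative coefficients. $\Box$

\noindent\textbf{What remains open.} We have not found the exact
value of $G(n,d)$ for $d\geqslant 4$ and $n\geqslant 3$: the two
bounds in Corollary \ref{cmain} differ by $(n-2)(d-1)$. We expect
the lower bound to be exact, as it is for cubics. We also do not
claim that the degree $m!\,3^m$ in Theorem \ref{thhigher} is the
smallest possible for $m\geqslant 2$. For $m=1$ it is the smallest
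possible, by Theorem \ref{thcubic}.

\end{document}
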